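\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sus}{\subseteq}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ct}{ct}

\begin{document}

\title[Sphere products and thickenings]
{Products of spheres and thickenings of simplicial complexes:
triangulating them with quadratically many vertices}
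\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A product of $r$ spheres of total dimension $d$ can be triangulated
with $O_r(d^2)$ vertices. The earlier constructions give
$O_r(d^{\lceil r/2\rceil})$.

We also determine the worst-case price of replacing a simplicial complex
on $n$ vertices by a homotopy equivalent triangulated manifold with
boundary. It is $\Theta(n^2)$ vertices.
\end{abstract}

\maketitle

\section{Introduction}

How few vertices suffice to triangulate a manifold is one of the oldest
questions of combinatorial topology, see the survey \cite{Lutz}. For a
compact PL manifold $M$ let $\nu(M)$ be the least number of vertices of a
simplicial complex PL homeomorphic to $M$. Apart from spheres, the first
manifolds to ask about are the products
\[ M=S^{a_1}\times\cdots\times S^{a_r},\qquad
   a_1\geq\cdots\geq a_r\geq 1,\qquad d=a_1+\cdots+a_r. \]
Klee and Novik \cite{KN} triangulate a product of two spheres with $2d+4$
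vertices. K\"uhnel and Lassmann \cite{KL} give small triangulations when
all factors but one are circles. For general products the only tool we know
of in the literature is the inequality
\begin{equation}\label{eq:mult}
  \nu(M\times M')\leq \nu(M)\,\nu(M'),
\end{equation}
which comes from subdividing products of simplices. Grouping the spheres in
pairs, it gives $O_r(d^{\lceil r/2\rceil})$ vertices. The lower bound of
Govc, Marzantowicz and Pave\v{s}i\'c \cite{GMP},
\begin{equation}\label{eq:gmp}
  \nu(M)\geq ra_1+(r-1)a_2+\cdots+a_r+r+1,
\end{equation}
is linear in $d$. These bounds leave open whether the exponent of $d$ has
to grow with the number of factors. We show that it does not. The reason is
that a manifold with boundary which is glued from polytopes may have many
superfluous vertices.

\begin{example}\label{ex:cubes}
The product of the boundary of a triangle with a square is a solid torus
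with twelve vertices. It consists of three cubes, glued along three
squares, and these six cells are the only ones not in the boundary. Discard
one corner of each of the three squares, chosen at will, and replace each
cube by the convex hull of its six remaining vertices. The new cells are
still three-dimensional and they are glued along triangles. We get a solid
torus with nine vertices.
\end{example}

Let $\cP$ be a polytopal complex whose underlying space is a PL manifold.
Call a set $\Gamma$ of its vertices \emph{spanning} if every cell not in the
boundary is affinely spanned by its vertices in $\Gamma$.

\medskip
\noindent{\bf Theorem \ref{thm:thin}.}
{\em Let $\Gamma$ be spanning. Replacing every cell $P$ of $\cP$ by the
convex hull of\/ $\Gamma\cap P$ gives a PL homeomorphic manifold.}
\medskip

In a closed manifold no vertex can be discarded. We therefore view the
largest sphere of $M$ as the boundary of a ball, and share the dimensions of
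this ball among all the other factors. Each of them becomes a solid torus
$S^a\times B^c$, and these have triangulations where every interior face
contains a fixed proportion of the vertices. The product of such
triangulations has a small spanning set. Passing to the boundary we get our
main result.

\medskip
\noindent{\bf Theorem \ref{thm:spheres}.}
{\em For $r\geq 3$ and $a_1\geq\cdots\geq a_r\geq 1$ with sum $d$,
\[ \nu(S^{a_1}\times\cdots\times S^{a_r})
   \leq 32\,(2r)^{r-2}\,d\,(a_3+\cdots+a_r). \]}

This lowers the exponent of $d$ for every $r\geq 5$. It also gives
something new when the number of factors grows. As $r\to\infty$, the bound
from pairs for $\nu((S^a)^r)^{1/r}$ is $2\sqrt{a+1}$, and
Corollary~\ref{cor:powers} replaces it by $O(\log a)$. We do not determine
the true exponent of $d$: for each $r\geq3$ it remains between one and two.

\medskip
The bound \eqref{eq:gmp} is really a bound for the \emph{covering type}
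$\ct(M)$ of Karoubi and Weibel \cite{KW}. By \cite{GMP} this is the least
number of vertices of a simplicial complex homotopy equivalent to $M$. So
one wants to know how many more vertices a manifold may need than an
arbitrary complex of the same homotopy type. For closed surfaces the excess
is at most one \cite{BM}, and for closed manifolds in general the
comparison is raised in \cite{GMP}. We settle the order of magnitude when
the manifold is allowed to have boundary, as it must be if all finite
homotopy types are to occur. Let $t(n)$ be the least number such that every
connected complex with $n$ vertices is homotopy equivalent to a compact
combinatorial manifold with at most $t(n)$ vertices.

\medskip
\noindent{\bf Theorem \ref{thm:thick}.}
{\em We have $\bigl(\tfrac{1}{2\sqrt2}-o(1)\bigr)n^2\leq t(n)\leq n^2$.}
\medskip

The usual construction of a regular neighborhood by barycentric subdivision
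takes exponentially many vertices. Ours is a subcomplex of the boundary of
a root polytope, and its links are the balls behind Bier's spheres
\cite{BPSZ,Mur}. The lower bound rests on an inequality of Novik and Swartz
\cite{NS}. The question for closed manifolds remains open.

\medskip
The article is arranged in the following way. Section~\ref{sec:delete}
introduces spanning sets and shows that the other vertices may be deleted.
Section~\ref{sec:products} finds small spanning sets in products, and
Section~\ref{sec:spheres} applies this to spheres. Section~\ref{sec:thick},
which is independent of these, treats manifolds in a given homotopy type.
The facts we need from PL topology are collected in the appendix.

\section{Deleting vertices from polytopal manifolds}\label{sec:delete}

We define spanning sets and show that restricting to one preserves the PL
type. The vertices are deleted one by one. On a single cell such a step
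undoes the familiar operation of placing a point \cite[Section 4.3]{DRS}.

\subsection{Spanning sets}

A \emph{polytopal complex} $\cP$ is a finite set of nonempty convex
polytopes in a Euclidean space, its \emph{cells}. It is closed under taking
nonempty faces, and two cells intersect in a common face, possibly empty.
We call $\cP$ a \emph{polytopal $n$-manifold} if the union $X=|\cP|$ of the
cells is a PL manifold of dimension $n$. In this section $n\geq2$.

The boundary $\partial X$ is a union of cells. The remaining cells are
called \emph{interior}. The relative interior of an interior cell is
disjoint from $\partial X$. All $n$-cells are interior, and every cell is a
face of an $n$-cell.

Let $\Gamma$ be a set of vertices of $\cP$. For a cell $P$ put
$P_\Gamma=\conv(\Gamma\cap P)$. If $F$ is a face of $P$, then
$P_\Gamma\cap F=F_\Gamma$, and this is a face of $P_\Gamma$. So for two
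cells $P$ and $Q$, the intersection $P_\Gamma\cap Q_\Gamma=(P\cap Q)_\Gamma$
is a face of both $P_\Gamma$ and $Q_\Gamma$. Hence the nonempty faces of all
the $P_\Gamma$ form a polytopal complex $\cP_\Gamma$. Its vertex set is
$\Gamma$, and
\begin{equation}\label{eq:trace}
  |\cP_\Gamma|\cap P=P_\Gamma\qquad\text{for all } P\in\cP.
\end{equation}

\begin{definition}
The set $\Gamma$ is \emph{spanning} if $\aff(\Gamma\cap P)=\aff P$ for every
interior cell $P$.
\end{definition}

Nothing is required of the cells in the boundary. They may lose dimension
or disappear.

\subsection{Deleting one vertex}

\begin{lemma}\label{lem:one}
Let $\cP$ be a polytopal $n$-manifold and $v$ a vertex. Suppose the set
$\Gamma$ of all other vertices is spanning.
\begin{itemize}
\item[a.] The space $|\cP_\Gamma|$ is a PL manifold, PL homeomorphic to
$|\cP|$.
\item[b.] Every interior cell of $\cP_\Gamma$ equals $P_\Gamma$ for an
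interior cell $P$ of $\cP$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $X=|\cP|$, $X'=|\cP_\Gamma|$ and $P'=P_\Gamma$. The cell $\{v\}$ is
not spanned by $\Gamma$, so $v\in\partial X$.

\smallskip\noindent a.
Let $P\neq\{v\}$ be a cell containing $v$. Then $P=\conv(\{v\}\cup P')$ and
$v\notin P'$. Say that a ray from $v$ \emph{enters} $P$ if it contains a
point of $P\setminus\{v\}$. Every such ray meets $P'$. Let $L_P$ be the set
of points where these rays first meet $P'$. A point $z\in P'$ is in $L_P$
iff $v$ is outside the affine tangent cone of $P'$ at $z$. This cone is
constant on the relative interior of a face of $P'$, and it shrinks when we
pass to a smaller face. So $L_P$ is a union of faces of $P'$, all of
dimension less than $n$.

A ray entering a face $F\ni v$ of $P$ stays in $\aff F$, and
$P'\cap\aff F=F'$. Its first point in $P'$ is therefore its first point in
$F'$. A ray entering two cells enters their intersection. It follows that
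every ray from $v$ meets the compact polyhedron $L=\bigcup_P L_P$ at most
once. Hence
\[ C=\bigcup_{z\in L}[v,z] \]
is a cone with apex $v$ and base $L$. The set $P\setminus P'$ is the union
of the half-open segments $[v,z)$ with $z\in L_P$. So by \eqref{eq:trace}
\begin{equation}\label{eq:cone}
  X\setminus X'=C\setminus L.
\end{equation}
Thus $C$ is a neighborhood of $v$ in $X$, and by (PL2) of the appendix it is
an $n$-ball.

We claim that for $z\in L$ the segment $(v,z]$ is either contained in
$\partial X$ or disjoint from it. Let $P$ be the smallest cell containing
$[v,z]$. Then $(v,z)\sus\relint P$ and $z\in L_P$. If $P\sus\partial X$ we
are done, so let $P$ be interior. The sets $P-v$ and $P'-v$ generate the
same convex cone, and $z-v$ is in its relative interior. This relative
interior consists of the positive multiples of the points of
$\relint P'-v$. So the ray from $v$ through $z$ contains a point
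$y\in\relint P'$, and $z\in(v,y]$. Since $\Gamma$ is spanning,
$\dim P'=\dim P$, and so $y\in\relint P$. Then $(v,y]\sus\relint P$, which
is disjoint from $\partial X$. This proves the claim.

By the claim $C\cap\partial X$ is the cone with apex $v$ over
$L\cap\partial X$. It is a neighborhood of $v$ in $\partial X$, so it is an
$(n-1)$-ball by (PL2). By Lemma~\ref{lem:ball} the closure of
$X\setminus C$ is a PL manifold, PL homeomorphic to $X$. Now
$X\setminus C=X'\setminus L$ by \eqref{eq:cone}. The space $X'$ is the union
of the $n$-polytopes $P'$, where $P$ runs through the $n$-cells, and
$\dim L<n$. So this closure is $X'$.

\smallskip\noindent b.
Let $G$ be an interior cell of $\cP_\Gamma$ and $x\in\relint G$. Let $P$ be
the cell of $\cP$ with $x\in\relint P$. The point $x$ is interior in the
$n$-manifold $X'\sus X$. By invariance of domain $x\notin\partial X$, and
$X'$ contains a neighborhood of $x$ in $X$. So $P$ is interior, and by
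\eqref{eq:trace} the polytope $P'$ contains a neighborhood of $x$ in $P$.
Hence $x\in\relint P'$, which gives $G=P'$.
\end{proof}

\subsection{Deleting many vertices}

\begin{theorem}\label{thm:thin}
Let $\cP$ be a polytopal manifold and $\Gamma$ a spanning set. Then
$|\cP_\Gamma|$ is a PL manifold, PL homeomorphic to $|\cP|$. In particular
$|\cP|$ and its boundary have triangulations with at most $|\Gamma|$
vertices.
\end{theorem}

\begin{proof}
We use induction on the number of vertices outside $\Gamma$. If there are
none, then $\cP_\Gamma=\cP$. Otherwise choose a vertex $v\notin\Gamma$ and
let $\Gamma'$ consist of all vertices except $v$. This set contains $\Gamma$
and so is spanning. By Lemma~\ref{lem:one}, $\cP'=\cP_{\Gamma'}$ is a
polytopal manifold PL homeomorphic to $\cP$, and its interior cells have the
form $P_{\Gamma'}$ with $P$ interior. Since
$\Gamma\cap P_{\Gamma'}=\Gamma\cap P$, the set $\Gamma$ is spanning for
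$\cP'$. Moreover $(P_{\Gamma'})_\Gamma=P_\Gamma$, and if $G$ is a face of
$P_{\Gamma'}$ then $G_\Gamma$ is a face of $P_\Gamma$. So
$(\cP')_\Gamma=\cP_\Gamma$, and induction applies to $\cP'$.

The last statement follows from (PL1).
\end{proof}

\section{Products of thick manifolds}\label{sec:products}

We show that a product of manifolds with large interior faces has a spanning
set of quadratic size, whatever the number of factors.

\begin{definition}
Let $\rho$ be a positive integer. A compact combinatorial manifold of
positive dimension with $n$ vertices is \emph{$\rho$-thick} if each of its
interior faces has at least $n/\rho$ vertices.
\end{definition}

\begin{theorem}\label{thm:product}
Let $N_1,\dots,N_s$, where $s\geq2$, be $\rho$-thick manifolds with
$n_1,\dots,n_s$ vertices. Then $N_1\times\cdots\times N_s$ and its boundary
have triangulations with at most
\[ \rho^{\,s-1}\sum_{k=1}^s\ \sum_{l\neq k}n_kn_l \]
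vertices.
\end{theorem}

\begin{proof}
Let $V_k$ be the vertex set of $N_k$. The product is a polytopal manifold
with vertex set $V_1\times\cdots\times V_s$. Its cells are the products
$\sigma_1\times\cdots\times\sigma_s$ of faces, and such a cell is interior
iff all the $\sigma_k$ are interior.

Fix $k$ and put $u=\sum_{l\neq k}n_l$. Choose $\rho^{s-1}u$ points of
$\prod_{l\neq k}V_l$ uniformly and independently at random. Given interior
faces $\sigma_l$ for $l\neq k$, each point is a vertex of
$\prod_{l\neq k}\sigma_l$ with probability at least $\rho^{-(s-1)}$. The
probability that none of them is, is at most $e^{-u}$. There are at most
$2^u$ choices of the faces, and $2^ue^{-u}<1$. So there is a set
\[ H_k\sus\prod_{l\neq k}V_l,\qquad |H_k|\leq\rho^{s-1}\sum_{l\neq k}n_l, \]
which meets every such product of interior faces.

Let $\Gamma_k$ consist of the vertices whose $k$-th coordinate is arbitrary
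and whose other coordinates form a point of $H_k$. Put
$\Gamma=\Gamma_1\cup\cdots\cup\Gamma_s$. Its size is at most the number in
the statement. Let $P=\sigma_1\times\cdots\times\sigma_s$ be an interior
cell. For each $k$ the set $\Gamma_k\cap P$ contains all vertices of a face
of $P$ which is a translate of $\sigma_k$. So the direction space of
$\aff(\Gamma\cap P)$ contains that of every factor $\sigma_k$, and these sum
to the direction space of $P$. Hence $\Gamma$ is spanning, and we apply
Theorem~\ref{thm:thin}.
\end{proof}

\begin{remark}
The $H_k$ are hitting sets for combinatorial rectangles, and the counting
argument for their existence is the standard one. See \cite{LLSZ} for
explicit constructions of such sets.
\end{remark}

\section{Products of spheres}\label{sec:spheres}

We recall the solid tori of Klee and Novik and check that they are thick.
Then we derive the main bound and discuss what is left of the problem.

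\subsection{The solid tori of Klee and Novik}

Let $\Sigma_m$ be the boundary complex of the cross-polytope with vertices
$\pm e_1,\dots,\pm e_m$. Its faces correspond to the sign vectors
$\tau\in\{+,-,0\}^m$. Let $\var(\tau)$ be the number of sign changes in
$\tau$, zeros being ignored. For $0\leq a<m$ put
\[ B(a,m)=\{\tau\in\Sigma_m\mid \var(\tau)\leq a\}. \]
This complex has $2m$ vertices, and $B(a,a+1)=\Sigma_{a+1}$. For $m\geq a+2$
it is a combinatorial $(m-1)$-manifold with boundary, and so is the closure
of its complement in $\Sigma_m$, by \cite[Theorem 1.2 and Lemma 3.2]{KN}.
The collapse used in part a below is noted in \cite[Section~3]{KN}. We
include the argument since we need the exact PL type.

\begin{lemma}\label{lem:kn}
Let $a\geq1$, $c\geq0$ and $m=a+c+1$.
\begin{itemize}
\item[a.] The complex $B(a,m)$ is PL homeomorphic to $S^a\times B^c$.
\item[b.] Every interior face of $B(a,m)$ has at least $c+1$ vertices.
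\end{itemize}
\end{lemma}

\begin{proof}
a. We may assume $c\geq1$. Recall that if the link of a vertex is
collapsible, then the complex collapses onto the deletion of this vertex.
For $k>b\geq0$ let
\[ U(b,k)=\{\tau\in\Sigma_k\mid \var(\tau,+)\leq b\}, \]
where $(\tau,+)$ is $\tau$ with a plus sign appended. We show by induction
on $b$ that this complex is collapsible. For $b=0$ it is a simplex. For
$b\geq1$ the link of $-e_k$ is isomorphic to $U(b-1,k-1)$, and the deletion
of $-e_k$ is a cone with apex $e_k$.

For $k\geq a+2$ the vertices $e_k$ and $-e_k$ of $B(a,k)$ are not adjacent,
and both have link isomorphic to $U(a,k-1)$. So $B(a,k)$ collapses onto
$B(a,k-1)$. Hence $B(a,m)$ collapses onto $\Sigma_{a+1}$.

Enlarge $B(a,m)$ by a collar of its boundary, taken in the closure of its
complement in $\Sigma_m$. The result $W$ is PL homeomorphic to $B(a,m)$ and
collapses onto it. So $W$ is a manifold neighborhood of $\Sigma_{a+1}$ in
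$\Sigma_m$ which collapses onto $\Sigma_{a+1}$. By (PL5) it is a regular
neighborhood. As $\Sigma_m$ is the join $\Sigma_{a+1}*\Sigma_c$, the pair
$(\Sigma_m,\Sigma_{a+1})$ is the standard sphere pair
\[ \bigl(\partial(I^{a+1}\times I^c),\ \partial I^{a+1}\times\{0\}\bigr),
   \qquad I=[-1,1]. \]
Here $\partial I^{a+1}\times I^c$ is a regular neighborhood, and we conclude
by the uniqueness in (PL5).

\smallskip\noindent b.
Let $\tau$ be an interior face with $z$ zero entries. Every facet of
$\Sigma_m$ containing $\tau$ is then in $B(a,m)$. Fix a position $p$ with
$\tau_p\neq0$. Working outwards from $p$, replace each zero by the sign
opposite to that of its neighbor on the side of $p$. This gives a facet
containing $\tau$ with at least $z$ sign changes. So $z\leq a$, and $\tau$
has at least $m-a=c+1$ vertices.
\end{proof}

\subsection{The quadratic bound}

\begin{theorem}\label{thm:spheres}
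For $r\geq3$ and $a_1\geq\cdots\geq a_r\geq1$ with sum $d$,
\[ \nu(S^{a_1}\times\cdots\times S^{a_r})
   \leq 32\,(2r)^{r-2}\,d\,(a_3+\cdots+a_r). \]
\end{theorem}

\begin{proof}
Put
\[ c_k=\Bigl\lfloor\frac{a_k}{r-1}\Bigr\rfloor\quad(3\leq k\leq r),
   \qquad c_2=a_1+1-(c_3+\cdots+c_r). \]
Then $c_2\geq a_1+1-\frac{r-2}{r-1}a_1>\frac{a_2}{r-1}$. So for all
$2\leq k\leq r$ we have $c_k\geq0$ and
\begin{equation}\label{eq:share}
  a_k\leq(r-1)(c_k+1).
\end{equation}
For these $k$ let $N_k=B(a_k,a_k+c_k+1)$. It has $n_k=2(a_k+c_k+1)$
vertices, and $n_k\leq2r(c_k+1)$ by \eqref{eq:share}. So $N_k$ is
$2r$-thick by Lemma~\ref{lem:kn}b. The $c_k$ sum to $a_1+1$, so by
Lemma~\ref{lem:kn}a
\[ N_2\times\cdots\times N_r\ \cong\
   B^{a_1+1}\times S^{a_2}\times\cdots\times S^{a_r}. \]
The boundary of this is the product of spheres we want. By
Theorem~\ref{thm:product}, applied to $r-1$ factors, it has a triangulation
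with at most
\[ (2r)^{r-2}\sum_{k}\sum_{l\neq k}n_kn_l\ \leq\
   2\,(2r)^{r-2}(n_2+\cdots+n_r)(n_3+\cdots+n_r) \]
vertices. The inequality holds because one of $k$ and $l$ is at least $3$.
Finally $n_2+\cdots+n_r=2(d+r)\leq4d$, and for $k\geq3$ we have
$c_k+1\leq\lfloor a_k/2\rfloor+1\leq a_k$, so that $n_k\leq4a_k$.
\end{proof}

\begin{example}
For ten spheres of dimension $a$, grouping in pairs takes $(4a+4)^5$
vertices, while the theorem takes $O(a^2)$. The constant is large, and we
have not tried to optimize it. For $r=3$ and $r=4$ the theorem has the same
order as the bound from \eqref{eq:mult}.
\end{example}

\begin{corollary}\label{cor:powers}
For $a\geq5$ we have
$\displaystyle\lim_{r\to\infty}\nu\bigl((S^a)^r\bigr)^{1/r}
\leq16\lceil\log_2a\rceil$.
\end{corollary}

\begin{proof}
By \eqref{eq:mult} and Fekete's lemma the limit exists and is the infimum of
the sequence. Let $q=\lceil\log_2a\rceil\geq3$. Then $a^2\leq4^q$, and so
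\[ \nu\bigl((S^a)^q\bigr)\leq32\,(2q)^{q-2}(qa)^2=8\,(2q)^qa^2
   \leq8\,(8q)^q\leq(16q)^q. \qedhere \]
\end{proof}

\subsection{The remaining gap}

For fixed $r\geq3$ we do not know whether $O_r(d)$ vertices always suffice.
Two observations show what a solution would have to go beyond. First, no
homotopy invariant bound on the size of complexes can give more than a
linear lower bound.

\begin{proposition}
We have $\ct(S^{a_1}\times\cdots\times S^{a_r})\leq2^r(d+1)$.
\end{proposition}

\begin{proof}
For each $k$ choose linear forms $h_{k,0},\dots,h_{k,d}$ on $\RR^{a_k+1}$,
any $a_k+1$ of them independent. For $0\leq j\leq d$ and
$\varepsilon\in\{\pm1\}^r$ consider the open set of points $(x_1,\dots,x_r)$
with $\varepsilon_kh_{k,j}(x_k)>0$ for all $k$. At a given point there are
at most $a_1+\cdots+a_r=d$ indices $j$ for which some $h_{k,j}(x_k)$
vanishes. So these sets form a cover. A nonempty intersection of them is a
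product of intersections of open hemispheres, hence contractible. Now apply
the nerve theorem.
\end{proof}

Secondly, a better spanning set will not give a subquadratic upper bound.

\begin{remark}
Any spanning set $\Gamma$ for the product in the proof of
Theorem~\ref{thm:spheres} has at least $n_2(a_3+1)$ elements. Indeed let $Z$
be any set of $a_3$ coordinate positions of $N_3$. The signs of the
polynomial $\prod_{z\in Z}(t-z)$ at $t=1,\dots,n_3/2$ form a face with zero
set $Z$. This face is interior, since small perturbations of the polynomial
of the same degree take arbitrary signs on $Z$. Multiplying it with facets
of the other factors gives an interior cell. So for each vertex $x$ of $N_2$
there is a point of $\Gamma$ over $x$ whose coordinate in $N_3$ avoids $Z$.
As $Z$ is arbitrary, there are more than $a_3$ points over $x$.
\end{remark}

\section{Manifolds in a given homotopy type}\label{sec:thick}

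We thicken an arbitrary complex on $n$ vertices to a manifold on $n^2$
vertices, and show that the exponent is the right one.

\subsection{Thickening inside a root polytope}

Let $L$ be a family of subsets of a nonempty finite set $W$, closed under
taking subsets and containing the empty set. On two disjoint copies of $W$
consider the simplicial complex
\[ D(L,W)=\{A\sqcup B\mid A\in L,\ B\sus W\setminus A\}. \]
The next lemma is known from the theory of Bier spheres \cite{BPSZ,Mur}.

\begin{lemma}\label{lem:bier}
The complex $D(L,W)$ is a PL ball or sphere of dimension $|W|-1$.
\end{lemma}

\begin{proof}
The facets are $F\sqcup(W\setminus F)$ for $F\in L$. Order them by
increasing $|F|$. The first facet containing a face $A\sqcup B$ is the one
with $F=A$. So the new faces of the facet given by $F$ are those containing
$F\sqcup\emptyset$, and the order is a shelling. The complex is a
full-dimensional subcomplex of the boundary of a cross-polytope, so each
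codimension-one face is on at most two facets. A shellable complex with this
property is a PL ball or sphere \cite{DK}.
\end{proof}

\begin{proposition}\label{pro:upper}
Let $K$ be a simplicial complex with vertices $1,\dots,n$, where $n\geq2$.
Then $|K|$ is a deformation retract of a combinatorial $(n-1)$-manifold with
$n^2$ vertices.
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis of $\RR^n$ and let $e_0=0$. For
$A\sus V=\{0,1,\dots,n\}$ put $\Delta_A=\conv\{e_i\mid i\in A\}$. The
nonempty proper faces of the root polytope $\Delta_V-\Delta_V$ are the
Minkowski sums
\[ Q_{A,B}=\Delta_A-\Delta_B\ \cong\ \Delta_A\times\Delta_B, \]
where $A$ and $B$ are disjoint nonempty subsets of $V$. Indeed $A$ and $B$
are the sets of vertices where a nonzero linear form attains its maximum and
its minimum on $\Delta_V$. Let $\cQ$ be the subcomplex of the faces
$Q_{A,B}$ with $A\in K$. Its vertices are the points $e_i-e_j$ with
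$1\leq i\leq n$ and $j\in V\setminus\{i\}$, so there are $n^2$ of them.

The cells containing $e_i-e_j$ are the $Q_{A,B}$ with $i\in A$ and $j\in B$.
The vertex figure of such a cell is a simplex on
$(A\setminus\{i\})\sqcup(B\setminus\{j\})$. So the link of $e_i-e_j$ in
$\cQ$ is $D(L,W)$, where
\[ W=V\setminus\{i,j\},\qquad L=\{F\sus W\mid F\cup\{i\}\in K\}. \]
By Lemma~\ref{lem:bier} all vertex links are PL balls or spheres of
dimension $n-2$. Thus $|\cQ|$ is a PL manifold of dimension $n-1$, and by
(PL1) it has a triangulation with $n^2$ vertices.

Realize $|K|$ as the union of the $\Delta_A$ with $A\in K$. Write a point of
$\RR^n$ as $x=x^+-x^-$, where $x^+$ and $x^-$ are nonnegative vectors with
disjoint supports. Then
\[ |\cQ|=\Bigl\{x\in\RR^n\ \Big|\ x^+\in|K|,\ \sum_ix_i^-\leq1\Bigr\}. \]
So $x\mapsto x^+-\lambda x^-$, with $\lambda$ going from $1$ to $0$, is a
deformation retraction of $|\cQ|$ onto $|K|$.
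\end{proof}

\subsection{The lower bound}

Homology is here taken over $\FF_2$, and $\beta_1$ is the first Betti
number. Let $M$ be a closed connected combinatorial manifold of dimension
$q-1\geq3$, with $f_0$ vertices and $f_1$ edges. It is orientable over
$\FF_2$, and so by Novik and Swartz \cite[Theorem~5.2]{NS}
\[ f_1-qf_0+\binom{q+1}{2}\ \geq\ \binom{q+1}{2}\beta_1(M). \]
As $f_1\leq\binom{f_0}{2}$, the left side is at most $\binom{f_0-q}{2}$.
Hence
\begin{equation}\label{eq:ns}
  f_0\geq q\sqrt{\beta_1(M)}.
\end{equation}
In a manifold, then, each loop is paid for in proportion to the dimension.
A general complex can have many loops and high-dimensional homology at the
same time with no such penalty.

\begin{theorem}\label{thm:thick}
We have $\bigl(\tfrac{1}{2\sqrt2}-o(1)\bigr)n^2\leq t(n)\leq n^2$.
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{pro:upper}. For the lower bound let
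$6\leq p<n$. Let $K$ be the union of the complete graph on $n$ vertices and
the boundary of the simplex on $p$ of them. Its reduced homology has
dimension one in degree $p-2$, dimension
\[ \beta=\binom{n-1}{2}-\binom{p-1}{2}\geq2 \]
in degree one, and vanishes otherwise.

Let $N$ be a compact combinatorial $q$-manifold homotopy equivalent to $K$.
Then $q\geq p-2\geq4$, so $H^{q-1}(N)$ has dimension at most one. By
Lefschetz duality the same holds for $H_1(N,\partial N)$. The exact sequence
\[ H_1(\partial N)\longrightarrow H_1(N)\longrightarrow H_1(N,\partial N) \]
gives $\beta_1(\partial N)\geq\beta-1>0$. In particular $\partial N$ is
nonempty. Since $N$ is connected we get $H_q(N)=0$, and so $q\geq p-1$.

Apply \eqref{eq:ns} to each component $M_i$ of $\partial N$. The number of
vertices of $N$ is at least
\[ q\sum_i\sqrt{\beta_1(M_i)}\ \geq\ q\sqrt{\beta_1(\partial N)}\ \geq\
   (p-1)\sqrt{\beta-1}. \]
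For $p=\lceil n/\sqrt2\,\rceil$ we have $\beta=n^2/4+O(n)$, and the right
side is $n^2/(2\sqrt2)+O(n)$.
\end{proof}

\appendix

\section{Facts from piecewise linear topology}

We list the standard results used above. They are found in Chapters 2 and 3
of \cite{RS}. All manifolds, balls, spheres and homeomorphisms are compact
and PL.

\begin{itemize}
\item[(PL1)] A polytopal complex has a simplicial subdivision without new
vertices. A simplicial subdivision of a manifold is a combinatorial
manifold, and the boundary is a subcomplex.
\item[(PL2)] If a neighborhood of a point $v$ in an $n$-manifold is a cone
with apex $v$ over a compact polyhedron, then it is an $n$-ball.
\item[(PL3)] The closure of the complement of an $n$-ball in an $n$-sphere
is an $n$-ball. The union of two $n$-balls which intersect in an
$(n-1)$-ball lying in the boundary of both is an $n$-ball.
\item[(PL4)] Let an $n$-manifold $X$ be the union of an $n$-manifold $X'$
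and an $n$-ball, intersecting in an $(n-1)$-ball lying in the boundary of
both. Then $X$ is homeomorphic to $X'$.
\item[(PL5)] The boundary of a manifold has a collar. Let $Y$ be a
polyhedron in a closed manifold. A manifold neighborhood of $Y$ which
collapses onto $Y$ is a regular neighborhood, and any two regular
neighborhoods of $Y$ are homeomorphic.
\end{itemize}

In Section~\ref{sec:delete} we need a form of (PL4) where $X'$ is not known
beforehand to be a manifold.

\begin{lemma}\label{lem:ball}
Let $X$ be an $n$-manifold with $n\geq2$, and let $C\sus X$ be an $n$-ball
such that $D=C\cap\partial X$ is an $(n-1)$-ball. Then the closure $X'$ of
$X\setminus C$ is a manifold homeomorphic to $X$.
\end{lemma}

\begin{proof}
Note that $D\sus\partial C$. Triangulate $X$ with $C$ as a subcomplex. Then
$X'$ is generated by the $n$-simplices not in $C$. A vertex outside $C$ has
the same link in $X'$ as in $X$. Let $z$ be a vertex of $C$, with link $L$
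in $X$ and link $L_C$ in $C$.

If $z$ is interior in $C$, then $L_C\sus L$ are spheres of the same
dimension. If $z$ is interior in $D$, they are balls of the same dimension
with the same boundary. In both cases $L_C=L$, and $z\notin X'$.

If $z\in\partial C\setminus D$, then $L_C$ is a ball in the sphere $L$. The
link of $z$ in $X'$ is the closure of $L\setminus L_C$, a ball by (PL3).

If $z\in\partial D$, then $L$ and $L_C$ are $(n-1)$-balls and
$L_C\cap\partial L$ is the link of $z$ in $D$, an $(n-2)$-ball. Complete $L$
to a sphere by adding a cone over $\partial L$. By (PL3) the union of this
cone and $L_C$ is a ball, and so is the closure of its complement. The
latter is the link of $z$ in $X'$.

Hence $X'$ is a manifold. Any point of $C$ may be made a vertex of the
triangulation. So the cases above also show that $X'\cap C$ is the closure
of $\partial C\setminus D$, and that it lies in $\partial X'$. It is an
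$(n-1)$-ball by (PL3), and we conclude by (PL4).
\end{proof}

\end{document}
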